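# The optimal base in the simulation of unary deterministic pushdown automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pighizzini proved that a unary deterministic pushdown automaton in normal form, with $n$ states and $m$ stack symbols, has an equivalent deterministic finite automaton with at most $2^{nm}$ states. His examples require about $2^{nm/8}$ states. We lower the upper bound to $3\cdot1.4656^{nm}+2$ and raise the lower bound to $2^{(1/2-o(1))nm}$. We also prove that, as $n,m\to\infty$, the worst-case cost is $\gamma^{(1+o(1))nm}$, where $\gamma$ is the growth rate of an explicit addition game. This constant is computable and satisfies $1.4142<\gamma<1.4656$. The same constant governs simulation by two-way nondeterministic finite automata.

## 1. Introduction

### The model

We use the model and normal form of Pighizzini [5]. A *unary dpda* has input alphabet $\{\sigma\}$, $n$ states and $m$ stack symbols. It starts in state $q_0$ with only the symbol $Z_0$ on the stack. This symbol is never pushed or popped.

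A *mode* is a pair $(q,A)$ consisting of a state and a top stack symbol. Each mode has at most one transition. A transition enters a specified state and is of one of three kinds:

- *stationary*: it reads $\sigma$ or nothing, and leaves the stack unchanged;
- *push*: it reads nothing and puts one symbol on the stack;
- *pop*: it reads nothing and removes the top symbol.

Thus the number $N$ of transitions is at most $nm$. Acceptance is by final state.

Let $D(n,m)$ be the largest number of states in the minimal deterministic finite automaton (DFA) for the language of such a machine.

### Previous results

The main theorem of [5] is
$$D(n,m)\le 2^{nm}.$$
The same paper gives machines with $nm=8s+4$ that require $2^s$ states, even for two-way nondeterministic finite automata (2NFAs). The base of the exponential is therefore left between $2^{1/8}\approx1.09$ and $2$.

Chistikov and Majumdar [1] gave linear-size translations between unary dpdas and pairs of straight-line programs. These yield a bound $2^{O(nm)}$. Ganty and Gutiérrez [2] gave a conversion to grammars with $nm$ variables for acceptance by empty stack, and $O(nm)$ variables for acceptance by final state. The related problem of long $\varepsilon$-computations was studied by Vitányi [6]. To my knowledge, neither base from [5] has been improved in the literature.

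Counting grammar variables cannot give a base below 2, because each new variable can double the length of the generated word. We use a further constraint: the place where a call returns is determined by the caller's stack symbol and the callee's exit state.

### New results

Let $\psi=1.46557\ldots$ be the real root of $\psi^3=\psi^2+1$.

**Theorem 1.** Every unary dpda with $N$ transitions has an equivalent DFA with at most $3\psi^N+2$ states. In particular,
$$D(n,m)\le 3\psi^{nm}+2=O(2^{0.552\,nm}).$$

The bound $3\psi^{nm}+2$ is smaller than $2^{nm}$ whenever $nm\ge4$. The next theorem gives upper and lower bounds with the same base.

**Theorem 2.** There is a computable real number $\gamma$, with $\sqrt2\le\gamma\le\psi$, such that:

1. $D(n,m)=O(nm\,\gamma^{nm})$, uniformly in $n$ and $m$.
2. As $\min(n,m)\to\infty$, there are unary dpdas with $n$ states and $m$ stack symbols, each accepting a single word, for which every equivalent DFA or 2NFA has at least $\gamma^{(1-o(1))nm}$ states.

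Consequently $D(n,m)^{1/(nm)}\to\gamma$ as $\min(n,m)\to\infty$.

The constant $\gamma$ is defined in Section 5, together with convergent upper and lower approximations. I do not determine it in closed form.

The decomposition of runs by exit states in Section 2 comes from [5] and is also used in [1, 2]. The only external theorem used in the proofs is that of Kővári, Sós and Turán [4].

## 2. From automata to an addition game

### The game

The game is a restricted form of addition chain. There is an unlimited supply of *registers*, each with initial value 1. We write $x$ both for a register and for its current value.

A *move* is an ordered pair $xy$ of registers, with *source* $x$ and *target* $y$. A move $xx$ is a *loop*. A pair is *fresh* until it is first played. Define
$$[xy]=\begin{cases}\text{the current value of }y,&\text{if }xy\text{ is fresh},\\ \text{the value of }y\text{ just before }xy\text{ was first played},&\text{otherwise.}\end{cases}$$
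Playing $xy$ performs
$$y:=\max(y,\ x+[xy]).$$
So the first play of $xy$ adds $x$ to $y$, and later plays of $xy$ must reuse the same old value of $y$. Values never decrease, and $[xy]\le y$ always.

The first play of each loop costs 2. Every other move costs 1. Let $h(t)$ be the largest register value obtainable at total cost at most $t$.

A move that does not increase its target is a repeated move with no effect, and can be deleted. Call a play *reduced* if it has no such moves. In a reduced play, each register starts with an *initial version*, and each move $xy$ creates a new *version* of $y$ with value $x+[xy]$. The term $[xy]$ refers to a version of $y$, and this is the current version exactly when $xy$ is fresh.

### Returning modes

Fix a unary dpda and supply it with unlimited input. A mode $u=(q,A)$ is *returning* if the run started in state $q$, with just $A$ on the stack, eventually pops that occurrence of $A$. For such a mode, let $e(u)$ be the state entered by this pop, and let $\ell(u)$ be the number of letters read until then.

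Let $N_1$ be the number of returning modes. Let $N_2=N-N_1$ be the number of nonreturning modes that have a transition.

**Lemma 3.** Every returning mode $u$ satisfies $\ell(u)\le h(N_1)$.

*Proof.* Define the *type* of a returning mode $u=(q,A)$ to be $T(u)=(A,e(u))$, and use one register for each type. We process the returning modes in order of the number of steps in their runs. We ensure that, once $u$ has been processed, register $T(u)$ has value at least $\ell(u)$.

- If $u$ pops, then $\ell(u)=0$. Play nothing.
- If $u$ is stationary, it leads to an earlier mode $w$ of the same type, and $\ell(u)\le\ell(w)+1$. Play a move from a new auxiliary register to $T(u)$. This adds 1.
- If $u=(q,A)$ pushes, it leads to a returning mode $v$, its *callee*. After $v$ returns, the machine is in mode $w=(e(v),A)$, the *continuation* of $u$. Both $v$ and $w$ are earlier than $u$. Moreover $T(w)=T(u)$ and $\ell(u)=\ell(v)+\ell(w)$. Play the move $T(v)T(u)$.

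To justify the last case, let $u'$ be the first push mode for which this same move was played, possibly $u'=u$. The symbol of $u'$ is $A$, and its callee exits in state $e(v)$. Hence the continuation of $u'$ is also $w$, so $w$ was processed before $u'$. Therefore $[T(v)T(u)]\ge\ell(w)$, and the move makes $T(u)$ at least $\ell(v)+\ell(w)$.

The total cost is at most the number of returning modes that do not pop, plus the number of types. Every type contains a pop mode, namely the last mode in the run of any of its members. So the cost is at most $N_1$. ∎

**Lemma 4.** The dpda has an equivalent DFA with at most $N_2\,h(N_1)+2$ states.

*Proof.* For a nonreturning mode $u=(q,A)$ that has a transition, define a *stage* as follows. If $u$ pushes and leads to a returning mode $v$, the stage consists of the push and the whole run of $v$. Otherwise it consists of the single transition of $u$.

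In either case the stage depends only on $u$ and ends in a nonreturning mode. It reads at most $h(N_1)$ letters, by Lemma 3 and because $h\ge1$.

The initial mode is nonreturning, so the run on unlimited input is a concatenation of stages. Within $N_2$ stages, either the machine halts or the starting mode of a stage recurs. Put $L=N_2h(N_1)$. The sequence of transitions is then either finite and reads at most $L$ letters, or has the form $\pi\rho^\omega$, where $\pi\rho$ reads at most $L$ letters.

The word $\sigma^k$ is accepted exactly when this run visits a final state while exactly $k$ letters have been read. If the run reads finitely many letters, all accepted words have length at most $L$, and $L+2$ states suffice.

Otherwise, let $\pi$ read $r$ letters and $\rho$ read $p\ge1$ letters. For $k\ge r+1$, the words $\sigma^k$ and $\sigma^{k+p}$ are both accepted or both rejected. Hence $r+1+p\le L+1$ states suffice. ∎

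## 3. An upper bound for the game

**Lemma 5.** $h(t)\le\psi^{t+3}$ for all $t\ge0$.

*Proof.* Put $\theta=1/\psi$. The equation $\psi^3=\psi^2+1$ gives
$$\psi=1+\theta^2,\qquad \psi^2=1+\theta+\theta^2,\qquad \psi^4=2\psi^2+\theta^3,$$
$$\psi^5=2\psi^3+\theta^2=\psi^3+\psi^2+\psi.$$
Numerically, $\theta<0.683$, $\theta^2<0.466$, $\theta^3<0.318$ and $\psi^5>6.76$.

Fix a reduced play, and call the cost spent so far the *time*. At time $t$, measure all values in units of $\psi^{t+3}$. We prove by induction on the moves that the following hold for all distinct registers $a,c,x$.

| | Inequality | Condition |
|---|---|---|
| (0) | $x\le1$ | none |
| (1) | $x+[xa]\le\psi$ | none |
| (2) | $2a+[ac]\le\psi^2$ | $ca$ fresh |
| (3) | $2x+2[xa]+[ac]\le\psi^3$ | $ca$ fresh |
| (4) | $4a+2[ax]+[ac]\le\psi^4$ | $xa$ and $ca$ fresh |
| (5) | $3c+2[cx]+2[xa]\le\psi^4$ | $ac$ and $ca$ fresh |

Inequality (0) is the lemma. At time 0 every term equals $\theta^3<1/3$, so all six inequalities hold.

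Assume they have held up to the present time $t$. Below, all terms refer to the position before the next move and are measured in the units of time $t$.

**A bound for distinct versions.** List at most four distinct versions from newest to oldest. The $i$-th is either initial or was created by time $t-i+1$. By (0) at the time of its creation, or by $i\le4$ if it is initial, its value is at most $\theta^{i-1}$. Hence a weighted sum of $j\le4$ distinct versions, with weights $w_1\ge\dots\ge w_j\ge0$ assigned in any order, is at most
$$\langle w_1,\dots,w_j\rangle:=\sum_{i=1}^j w_i\theta^{i-1}.$$
We will use
$$\langle1,1,1\rangle=\psi^2,\qquad \langle2,2,2,1\rangle=\psi^4,\qquad \langle3,3,2,2\rangle<6.62<\psi^5.$$

**The induction step.** Let the next move be $yv$. Fix one inequality whose condition holds after this move, and let $\beta$ be its right side. The condition then also holds before the move, and $yv$ is not one of the pairs required to be fresh.

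We must bound the new left side by $\psi\beta$ if the move costs 1, and by $\psi^2\beta$ if it costs 2.

The terms of each inequality belong to different registers, so at most one term changes. If none changes, we are done. A term that changes is either $v$, or $[uv]$ with $uv$ still fresh after the move. Its value changes from $v$ to $y+[yv]$. Let $w$ be its coefficient. The table shows that $w\le\beta$.

**Loops.** A first play of $vv$ at most doubles the left side. This suffices, since it costs 2 and $2<\psi^2$.

A repeated play of $vv$ adds $w[vv]$ to the left side. The first play cost 2, so $[vv]$ was a register value at a time at most $t-2$. Thus $[vv]\le\theta^2$, and the new left side is at most $\beta+\beta\theta^2=\psi\beta$.

From now on $y\ne v$.

**Small coefficients.** Since $[yv]\le v$, the changing term increases by at most $y\le1$. If $w\le\theta^2\beta$, the new left side is therefore at most $\psi\beta$. This covers coefficient 1 in (2) and (3), and coefficients 1 and 2 in (4) and (5). Eight cases remain.

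*Inequality (0), $v=x$.* The new value is $y+[yx]\le\psi$, by (1).

*Inequality (1), $v=x$.* The new left side is $y+[yx]+[xa]$. If $y=a$ and $xa$ is fresh, it equals $2a+[ax]\le\psi^2$, by (2). Otherwise the three versions are distinct, and it is at most $\langle1,1,1\rangle=\psi^2$.

*Inequality (1), $v=a$.* The pair $xa$ remains fresh, so $y\ne x$. The new left side $x+y+[ya]$ involves three different registers. It is at most $\langle1,1,1\rangle=\psi^2$.

*Inequality (2), $v=a$.* Here $y\ne c$. The new left side is $2y+2[ya]+[ac]\le\psi^3$, by (3).

*Inequality (3), $v=x$.* The new left side is $2y+2[yx]+2[xa]+[ac]$.

- If $y=a$ and $xa$ is fresh, it is at most $\psi^4$ by (4).
- If $y=c$ and $ac$ is fresh, it is at most $\psi^4$ by (5).
- Otherwise the four versions are distinct, and it is at most $\langle2,2,2,1\rangle=\psi^4$.

*Inequality (3), $v=a$.* Both $xa$ and $ca$ remain fresh, so $y\notin\{x,c\}$. The new left side is $2x+2y+2[ya]+[ac]\le\langle2,2,2,1\rangle=\psi^4$.

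*Inequality (4), $v=a$.* Again $y\notin\{x,c\}$. The new left side is
$$E=4y+4[ya]+2[ax]+[ac],$$
and its four versions are distinct. Two applications of (3) give
$$2y+2[ya]+\max([ax],[ac])\le\psi^3,$$
so $E\le2\psi^3+\min([ax],[ac])$. If this minimum is at most $\theta^2$, then $E\le\psi^5$. Otherwise $[ax]$ and $[ac]$ are the two newest of the four versions, and
$$E\le2+\theta+4\theta^2+4\theta^3<6<\psi^5.$$

*Inequality (5), $v=c$.* Here $y\ne a$. The new left side is
$$E=3y+3[yc]+2[cx]+2[xa].$$
Unless $y=x$ and $cx$ is fresh, the four versions are distinct, and $E\le\langle3,3,2,2\rangle<\psi^5$.

Suppose $y=x$ and $cx$ is fresh, so that $E=5x+3[xc]+2[xa]$. Since $ca$ is fresh, $[xa]\le a=[ca]$. Therefore
$$E\le\bigl(2x+2[xc]+[ca]\bigr)+\bigl(2x+[xc]\bigr)+\bigl(x+[xa]\bigr)\le\psi^3+\psi^2+\psi=\psi^5.$$
The first summand is bounded by (3), because $ac$ is fresh. The second is bounded by (2), because $cx$ is fresh. The third is bounded by (1).

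This completes the induction. ∎

**Proof of Theorem 1.** By Lemmas 4 and 5, the DFA needs at most
$$N_2\psi^{N_1+3}+2=\bigl(N_2\psi^{3-N_2}\bigr)\psi^N+2$$
states. Since $4/3<\psi<3/2$, the maximum of $k\psi^{3-k}$ over integers $k\ge0$ is attained at $k=3$ and equals 3. ∎

## 4. From the game back to automata

We now show that the passage to the game loses nothing in the base of the exponential. Let $L(n,m)$ be the largest $L$ such that $\{\sigma^L\}$ is accepted by a unary dpda with $n$ states and $m$ stack symbols.

**Lemma 6.** For every fixed $t\ge1$,
$$\liminf_{\min(n,m)\to\infty}L(n,m)^{1/(nm)}\ \ge\ \left(\frac{h(t)}{2t}\right)^{1/(t+5)}.$$

*Proof.* We turn a play into a transition table and let many copies of it share their pop transitions. We then fill almost all $nm$ modes with copies, and nest the copies inside one another.

**Step 1: one table.** Take a reduced play of cost at most $t$ in which a register $w$ ends with value $h(t)$. Let $V$ be the set of registers occurring in the play, so $|V|\le2t$. For each $x\in V$, introduce a stack symbol $A_x$ and a state $c_x$.

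Let $s(y)$ be the source of the first move with target $y$. If there is no such move, put $s(y)=y$. Assign a mode to each version of $y$:

- The initial version gets $(c_{s(y)},A_y)$.
- A version replaced by the first play of $xy$ gets $(c_x,A_y)$. This agrees with the previous rule when both apply.
- Every other version gets a new state of its own, paired with $A_y$.

Different versions get different modes. The transitions are as follows.

- The initial version of $y$ pops and enters $c_y$.
- A version created by a move $xy$ pushes $A_x$. It enters the state of the version of $x$ that was current just before that move.

We claim that the run from any version of $y$ returns in state $c_y$, and that the number of pops it executes equals the value of the version. This is clear for initial versions. A version created by $xy$ first runs the appropriate version of $x$, which returns in state $c_x$ by induction. The machine is then in mode $(c_x,A_y)$, which is the earlier version $[xy]$. So the run returns in $c_y$ after $x+[xy]$ pops, proving the claim.

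It follows that the run from the last version of $w$ executes the pop of some register $v$ exactly $K$ times, where $K\ge h(t)/(2t)$. We make two modifications.

- Move this pop to the mode $(r,A_v)$, where $r$ is a new state. Call the initial mode of $v$ the *hole*. For now, it has a stationary transition to $r$.
- Add a new symbol $B$ and a new state $q$. The *entry* $(q,B)$ pushes $A_w$ and enters the state of the last version of $w$. The *exit* $(c_w,B)$ pops and enters a state to be chosen later.

The run from the entry passes through the hole exactly $K$ times and ends by executing the exit.

Let $S$ be the set of registers in $V\setminus\{v\}$ on which no loop is played. Call their initial modes *shared*. The other modes of the table are: one for each move, one for each register other than $v$ on which a loop is played, the hole, $(r,A_v)$, the entry and the exit. By the definition of cost, there are at most $t+4$ of these.

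**Step 2: sharing the pops.** Put $p=\max(1,|S|)$ and $P=p^{|S|}$. Make one copy of the table for each vector $z\in\{1,\dots,p\}^S$. For $X\subseteq V$, let $z^{-X}$ be $z$ with its coordinates in $X\cap S$ deleted. In copy $z$, rename
$$A_y\mapsto\bigl(A_y,\ z^{-\{y\}}\bigr),\qquad c_x\mapsto\bigl(c_x,\ z^{-(\{x\}\cup s^{-1}(x))}\bigr).$$
Label every other state, and the symbol $B$, with the whole vector $z$. Two renamed modes can coincide only if they come from the same original mode.

A renamed mode determines $z$ unless it comes from a mode $(c_x,A_y)$ with $y\in S$ and either $x=s(y)$ or $x=y$. If $x=s(y)$, this is the shared mode of $y$. The case $x=y\ne s(y)$ does not occur in the table, since it would require the loop $yy$ to have been played. Thus each unshared mode belongs to exactly one copy.

The renamed shared mode of $y$ determines all coordinates of $z$ except coordinate $y$, on which it does not depend. Its transition pops and enters the renamed $c_y$, which does not depend on coordinate $y$ either. So copies agree wherever they overlap.

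Their union is therefore a deterministic table, which we call a *bundle*. It contains $P$ copies, and its number of modes is at most
$$(t+4)P+|S|\,P/p\le(t+5)P.$$

**Step 3: packing.** Let the bundle use $n_0$ states and $m_0$ stack symbols. These numbers do not depend on $n$ or $m$.

Reserve two states $q_0,f$ and the symbol $Z_0$. View the modes formed from the remaining states and symbols as an $(n-2)\times(m-2)$ grid. As long as the unused cells contain a product of $n_0$ rows and $m_0$ columns, place a renamed bundle in that product. Mark as used only the cells where this bundle has transitions.

The Kővári–Sós–Turán theorem [4] states that, for fixed $n_0,m_0$, a subset of an $n\times m$ grid containing no such product has $O(nm^{1-1/n_0}+m)$ cells. This is $o(nm)$ as $\min(n,m)\to\infty$. When the process stops, the total number $U$ of copies therefore satisfies
$$U\ge(1-o(1))\frac{nm}{t+5}.$$
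Different bundles may have states and symbols in common, but they have no modes in common. Their union is deterministic.

**Step 4: nesting.** Number the copies $1,\dots,U$. Holes and exits are unshared, so their transitions can be set independently.

- The hole of copy $U$ reads $\sigma$ and enters its own state $r$.
- For $i<U$, the hole of copy $i$ pushes the symbol $B$ of copy $i+1$ and enters that copy's state $q$. The exit of copy $i+1$ enters the state $r$ of copy $i$.
- The mode $(q_0,Z_0)$ calls the entry of copy 1 in the same way. The exit of copy 1 enters $f$, which is the only final state and has no transitions.

For $i<U$, each visit to the hole of copy $i$ runs copy $i+1$ above the current stack. Copy $i$ then resumes in its state $r$ with the stack unchanged. By downward induction, a run of copy $i$ reads exactly $K^{U-i+1}$ letters.

The machine therefore accepts exactly $\{\sigma^{K^U}\}$. The bounds on $K$ and $U$ give the lemma. ∎

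## 5. The optimal base

Define
$$\gamma=\sup_{t\ge1}\left(\frac{h(t)}{2t}\right)^{1/(t+5)}.$$
To approximate $\gamma$ from above, we need one more lemma.

**Lemma 7.** For $t\ge2$ and $N\ge0$, we have $h(N)\le h(t)^{N/(t-1)+1}$.

*Proof.* Cut a play of cost at most $N$ into consecutive pieces, closing a piece as soon as its cost is at least $t-1$. Each piece costs at most $t$, and there are at most $N/(t-1)+1$ pieces. It suffices to show that each piece multiplies the largest register value by at most $h(t)$.

Let $M$ be the largest value at the start of a piece. Replay the piece in a new game, whose values we mark with primes. Make one change: if a loop $yy$ was first played before the piece, replace each of its occurrences by a move from a new register to $y$. The replay has the same cost as the piece.

We show by induction that $y\le My'$ for every register $y$. If a pair $xy$ was first played before the piece, then $[xy]\le M\le M[xy]'$. Any other pair is first played at the same moment in both games, so $[xy]\le M[xy]'$ by the induction hypothesis. Hence unchanged moves preserve the claim.

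For a replaced loop, the new value of $y$ is $y+[yy]\le M(y'+1)$, and the new value of $y'$ is $y'+1$. So all values at the end of the piece are at most $Mh(t)$. ∎

**Proof of Theorem 2.**

*Bounds on $\gamma$.* Lemma 5 gives $\gamma\le\psi$. For a new register $y$, the two moves $xy,yx$ at least double $x$. Thus $h(2k)\ge2^k$, which gives $\gamma\ge\sqrt2$.

*Part 1.* By definition, $h(t)\le2t\gamma^{t+5}$ for $t\ge1$, and $h(0)=1$. Lemma 4 therefore gives a DFA with at most
$$2\gamma^5N\gamma^N\cdot N_2\gamma^{-N_2}+2=O(nm\,\gamma^{nm})$$
states, since $k\gamma^{-k}$ is bounded and $N\le nm$.

*Part 2.* Lemma 6 holds for every $t$, so $L(n,m)\ge\gamma^{(1-o(1))nm}$. A DFA for $\{\sigma^L\}$ clearly needs at least $L$ states. The same holds for a 2NFA, by the classical factorial pumping argument (see [3]), which we recall.

Suppose a 2NFA with fewer than $L$ states accepts $\sigma^L$. Split an accepting computation at its visits to the endmarkers. In a piece that crosses the whole input, the first visits to two different input positions occur in the same state. Let $d<L$ be the distance between these positions. Repeating the computation between the two visits $L!/d$ more times gives a crossing of $\sigma^{L+L!}$. All other pieces can be performed unchanged next to the appropriate endmarker. So the automaton also accepts $\sigma^{L+L!}$, and its language is not $\{\sigma^L\}$.

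Parts 1 and 2 together give $D(n,m)^{1/(nm)}\to\gamma$.

*Computability.* Lemma 4 gives $D(n,m)\le nm\,h(nm)+2$. Apply Lemma 7, take $nm$-th roots and pass to the limit. Together with the definition of $\gamma$, this yields, for every $t\ge2$,
$$\left(\frac{h(t)}{2t}\right)^{1/(t+5)}\le\ \gamma\ \le\ h(t)^{1/(t-1)}.$$
Since $\log h(t)=O(t)$, the ratio of these two bounds is $1+O((\log t)/t)$. Finally, $h(t)$ can be computed by enumerating the plays with at most $t$ moves on $2t$ registers. Hence $\gamma$ can be computed to any prescribed precision. ∎

## 6. An explicit family with base $\sqrt2$

The lower bound $2^{(1/2-o(1))nm}$ also has simple witnesses that need no packing argument.

For $k\ge1$, take the states $0,1,\dots,k+1,f$ and the stack symbols $Z_0,A_1,\dots,A_k,B_1,\dots,B_k$. The state $f$ is initial and is the only final state. For $1\le i,j\le k$, use these transitions.

| Mode | Action | Next state |
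|---|---|---|
| $(0,A_i)$ | pop | $0$ |
| $(0,B_j)$ | pop | $j$ |
| $(i,B_j)$ | push $A_i$ | $j$ |
| $(j+1,A_i)$ | push $B_j$ | $i$ |
| $(1,A_1)$ | read $\sigma$ | $0$ |
| $(1,A_i)$, $i>1$ | push $A_{i-1}$ | $k+1$ |
| $(f,Z_0)$ | push $A_k$ | $k+1$ |
| $(0,Z_0)$ | stationary, read nothing | $f$ |

The mode $(j+1,A_i)$ runs $(j,A_i)$ twice: once above $B_j$, and once after $B_j$ has been popped. By induction, for $1\le j\le k+1$, the mode $(j,A_i)$ returns in state 0 after reading $2^{(i-1)k+j-1}$ letters.

The machine thus accepts $(\sigma^{2^{k^2}})^*$, whose minimal DFA has $2^{k^2}$ states. Its size is $nm=(k+3)(2k+1)=2k^2+O(k)$.

Whether $\gamma=\sqrt2$ remains open. By the definition of $\gamma$, this holds exactly when $h(t)\le2t\cdot2^{(t+5)/2}$ for all $t\ge1$.
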